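\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title{Voros symbols, Wronskians, and cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iwaki and Nakanishi that the Voros
symbols of a Schr\"odinger equation on a compact Riemann surface mutate as
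the variables of a cluster algebra. One linear integral equation shows that
the Voros symbol of a trajectory between two poles is Borel summable and
that its sum is a Wronskian. The jumps at a flip and at a pop then both
follow from the Pl\"ucker relation for four solutions. No connection formula
and no reduction to a model equation is used. The identities of Stokes
automorphisms are recovered as an application.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we reprove the mutation theorem of Iwaki and Nakanishi
\cite{IN}, which links the \emph{exact WKB analysis} to \emph{cluster
algebras}, by computing Wronskians.

The exact WKB analysis goes back to Voros \cite{V}; see \cite{I} for a recent
introduction. It applies Borel resummation to the formal solutions of
\begin{equation}\label{eq:Sch}
\frac{d^2\psi}{dz^2}=\eta^2Q(z,\eta)\,\psi ,
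\end{equation}
where $\eta$ is large. Its basic invariants are the \emph{Voros symbols},
which are formal series attached to paths and cycles on a double cover of
the surface. Their Borel sums jump when a saddle trajectory appears in the
Stokes graph. At the same moment the triangulation dual to the graph changes
by a \emph{flip} or, if the saddle trajectory is a loop, by a \emph{pop}.
In cluster algebra theory \cite{FZ}, flips of triangulations give rise to
exchange relations \cite{FG,FST}. The main theorem of \cite{IN}, Theorem 7.11
there, says that the jumps of the Voros symbols are these exchange relations,
supplemented by a rule for pops. It is Theorem \ref{thm:main} below.

The mechanism of our proof is as follows. Each end of a trajectory running
into a pole carries one normalized decaying solution. The Borel sum of the
Voros symbol of a trajectory between two poles is the Wronskian of the
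solutions at its two ends. The trajectories that run close to a saddle
trajectory of length $L$ have four possible ends, and the Pl\"ucker relation
among the six resulting Wronskians reads
\begin{equation}\label{eq:Ptolemy}
X_{+-}X_{-+}=X_{++}X_{--}+e^{-2\eta L}X_{\lft}X_{\rgt}.
\end{equation}
For a flip, this is the exchange relation of a quadrilateral. For a pop, it
holds with $X_{\lft}=X_{+-}$ and $X_{\rgt}=X_{-+}$, and moving the last term
to the left produces the factor $1-e^{-2\eta L}$ of the pop rule. The only
property of the solutions that we use at a turning point is that $\psi$ is
single-valued there.

Let us compare this with earlier work. The proof in \cite{IN} starts from the
summability theorem of Koike and Sch\"afke and from the connection formula at
a turning point \cite{V,AKT}, which \cite{AKT} derives by a transformation to
the Airy equation. The jump at a flip, due to Delabaere, Dillinger, and Pham
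\cite{DDP}, is then found by comparing two connection problems. The jump at a
pop requires summing infinitely many Stokes phenomena \cite[Appendix B]{IN},
or a transformation to a Bessel-type equation \cite{AIT}. Allegretti \cite{A}
identified the Borel sums for \emph{cycles} with Fock--Goncharov coordinates,
and this explains their jumps \cite[Section 5.3]{CLT}. His proof also takes
summability as given and goes through connection formulas, and it leaves the
symbols for \emph{paths} aside \cite[Section 1.5]{A}. These are the
$x$-variables, and they are the only Voros symbols that jump at a pop.
Nikolaev \cite{Ni} approaches the Stokes phenomenon through the global
continuation of Borel transforms. We need these transforms only on a strip
where they are holomorphic.

The ingredients that we combine have their own history. Wronskians of
decaying solutions are the tool of Sibuya \cite{Si}, and the Jost function
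already figures in \cite{V}. That exchange relations are Pl\"ucker relations
is the viewpoint of Fock and Goncharov \cite{FG}. Gaiotto, Moore, and Neitzke
\cite{GMN} applied it to decaying solutions and understood a pop as an
exchange of monodromy eigenvectors; see also \cite{HN,DM}. Our relation for a
pop is akin to the quantum Wronskian relation of \cite{BLZ}. Proving
summability by a linear integral equation for the Borel transform is the
method of Dunster, Lutz, and Sch\"afke \cite{DLS} and of Nemes \cite{Ne}; our
version is close to the equation for Marchenko's transformation kernel
\cite{Ma}. The homology bases are those of \cite{BS,IN}.

The proof consists of three steps.

\emph{(a). Voros symbols as Wronskians} (Theorem \ref{thm:wronskian}).
A single contraction argument gives both the summability and the value of the
Borel sum.

\emph{(b). Jump formulas} (Theorem \ref{thm:jump}).
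We prove \eqref{eq:Ptolemy} for flips and for pops in the same slit plane.

\emph{(c). Change of basis} (Proposition \ref{prop:basis}).
One cancellation rule covers all flips, including those that create or
destroy self-folded triangles.

We quote only the classical structure theory of trajectories and the
elementary algebra of Borel sums, both stated in Section \ref{sec:WKB}. No
result of \cite{IN} is used.

Section \ref{sec:WKB} fixes the setting. Section \ref{sec:wronskian} contains
steps (a) and (b), with the contraction argument placed in Appendix
\ref{app:proof}. Section \ref{sec:basis} contains step (c), and the main
theorem follows in Section \ref{sec:main}. In Section \ref{sec:identities} we
deduce the second result of \cite{IN}, the identities of Stokes automorphisms.

\section{Exact WKB analysis}\label{sec:WKB}

In this section we rewrite the setting of \cite{IN} in the natural coordinate
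of the quadratic differential.

\subsection{Schr\"odinger equations and the natural coordinate}

Let $\Sigma$ be a compact connected Riemann surface. In each local coordinate
we are given an equation \eqref{eq:Sch} whose potential
$Q=\sum_{n\ge0}\eta^{-n}Q_n(z)$ is a polynomial in $\eta^{-1}$ with
meromorphic coefficients. The equations in two coordinates are related by
$\tilde\psi=(dz/d\tilde z)^{-1/2}\psi$. Then $\phi=Q_0\,dz^2$ is a quadratic
differential. Let $P_0$ and $P_\infty$ be its sets of zeros and poles, and let
$P=P_0\cup P_\infty$.

\begin{ass}[{\cite[Assumptions 2.3 and 2.5]{IN}}]\label{ass:potential}
Both $P_0$ and $P_\infty$ are nonempty. The zeros are simple and the poles
have order at least $2$. The $Q_n$ are holomorphic outside $P_\infty$. At a
pole $z=0$ of $\phi$ of order $m$, each $Q_n$ with $n\ge1$ has pole order less
than $1+m/2$, except that for $m=2$ this is required of $Q_2+1/(4z^2)$ in
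place of $Q_2$.
\end{ass}

Let $\hat\Sigma$ be the compact double cover on which $\lambda=\sqrt\phi$ is a
meromorphic $1$-form, and let $\tau$ be its involution. Hats denote preimages
in $\hat\Sigma$. We use the \emph{natural coordinate} $w=\int\lambda$, and a
prime on a function means $d/dw$. With $g=Q_0^{-1/4}$ and $\psi=gu$, the
equation becomes
\begin{equation}\label{eq:u}
u''=(\eta^2+2\eta\rho)\,u,\qquad
2\eta\rho=\frac{\eta^2(Q-Q_0)-g_{zz}/g}{Q_0}.
\end{equation}
Here $\rho=\sum_{n\ge0}\rho_n\eta^{-n}$ is a finite sum.

\begin{lem}\label{lem:local}
(a). The $\rho_n$ are meromorphic functions on $\Sigma$, holomorphic outside
$P_0$, and the forms $\rho_n\lambda$ are holomorphic at $\hat P_\infty$.

(b). A counterclockwise turn around a zero $w=0$ of $\phi$ increases $\arg w$
by $3\pi$ and multiplies every solution of \eqref{eq:u} by $i$.
\end{lem}

\begin{proof}
(a). The coordinate $w$ is unique up to $w\mapsto\pm w+c$, so $\rho$ is
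globally defined. At a pole of order $m$ we have
$g_{zz}/g=\frac m4(\frac m4-1)z^{-2}+O(z^{-1})$. Hence the numerator in
\eqref{eq:u} has pole order less than $1+m/2$, both for $m=2$ and for $m\ge3$.
So $\rho_n\lambda=O(|z|^{c})\,dz$ with $c>-1$, and a meromorphic form on
$\hat\Sigma$ with this bound has no pole.

(b). Near a simple zero $z=0$ we have $w\sim cz^{3/2}$ and
$u=Q_0^{1/4}\psi$, where $\psi$ is holomorphic.
\end{proof}

\subsection{Voros symbols}

The Riccati equation $S'+S^2=\eta^2+2\eta\rho$ has the two formal solutions
$S^+=\eta+\sigma$ and $S^-=-\eta-\tau^*\sigma$, where
$\sigma=\sum_{n\ge0}\sigma_n\eta^{-n}$ is determined by
\[
\sigma=\rho-(\sigma'+\sigma^2)/2\eta .
\]
By induction, the $\sigma_n$ are holomorphic on $\hat\Sigma\setminus\hat P_0$
and the forms $\sigma_n\lambda$ are holomorphic at $\hat P_\infty$. Indeed,
a function $f$ with these properties vanishes on $\hat P_\infty$, and
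$f'\lambda=df$. Put
\[
S_{\odd}=\tfrac12(S^+-S^-),\qquad \omega=(S_{\odd}-\eta)\lambda .
\]
Passing from $\psi$ to $u$ adds the same form to both logarithmic
derivatives, so $\omega$ is the form $S^{\rm reg}_{\odd}dz$ of \cite{IN}. It
is anti-invariant under $\tau$, and hence has no residue at $\hat P_0$.

A \emph{path} is a class in $H_1(\hat\Sigma,\hat P_\infty)$ and a \emph{cycle}
is a class in $H_1(\hat\Sigma\setminus\hat P_\infty)$, with integer
coefficients. Every cycle also defines a path. (In \cite{IN} the set
$\hat P_0$ is removed as well. This only adds small loops on which all our
integrals and intersection numbers vanish.)

\begin{defn}
The \emph{Voros symbols} of a path $\beta$ and of a cycle $\gamma$ are
$e^{W_\beta}$ and $e^{V_\gamma}$, where
\[
W_\beta=\int_\beta\omega,\qquad V_\gamma=\eta Z_\gamma+W_\gamma,\qquad
Z_\gamma=\int_\gamma\lambda .
\]
\end{defn}

Subtracting the Riccati equations for $S^+$ and $S^-$ gives
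$\sigma\lambda=\omega-\frac12d\log(S_{\odd}/\eta)$. The coefficients of this
logarithm are single-valued and vanish on $\hat P_\infty$. Therefore
\begin{equation}\label{eq:Wsigma}
W_\beta=\int_\beta\sigma\lambda .
\end{equation}

Let $\Gamma^\vee$ be the group of paths modulo $\tau$-invariant paths, and let
$\Gamma$ be the group of anti-invariant cycles. Then $W_\beta$ is defined for
$\beta\in\Gamma^\vee$. The intersection number, normalized by
$\langle\text{real axis},\text{imaginary axis}\rangle=1$, gives a pairing
$\Gamma\times\Gamma^\vee\to\mathbb Z$. By Lefschetz duality, an element of
$\Gamma$ is determined by its pairings with $\Gamma^\vee$.

\subsection{Borel resummation}

We only need directions $\theta$ with $|\theta|<\pi/2$. A series
$F=\sum_{n\ge0}F_n\eta^{-n}$ is \emph{Borel summable in the direction
$\theta$} if $F_B(\zeta)=\sum_{n\ge1}F_n\zeta^{n-1}/(n-1)!$ converges near $0$
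and extends holomorphically, with at most exponential growth, to the points
within some fixed distance of the ray $e^{-i\theta}\mathbb R_{\ge0}$. Its
Borel sum is
\[
\cS_\theta[F](\eta)=F_0+\int_0^{e^{-i\theta}\infty}e^{-\eta\zeta}F_B(\zeta)\,d\zeta .
\]
We identify a Borel sum with its analytic continuation, so two Borel sums are
equal if they agree for large real $\eta$. The summable series form a ring on
which $\cS_\theta$ is a homomorphism, and those with $F_0\ne0$ are invertible
in this ring \cite[Chapter 5]{MS}. We put
$\cS_\theta[e^{V_\gamma}]=e^{\eta Z_\gamma}\cS_\theta[e^{W_\gamma}]$.

\subsection{Trajectories and their ends}

A \emph{trajectory} in the direction $\theta$ is a maximal curve in
$\Sigma\setminus P$ on which $\Im(e^{i\theta}w)$ is constant. We orient its
lifts so that $\Re(e^{i\theta}w)$ increases. If one lift is $\alpha$, the
other is $-\tau\alpha$, so the two agree modulo invariant chains. A
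\emph{Stokes curve} is a trajectory leaving a zero, and a \emph{saddle
trajectory} has zeros at both ends. The direction is \emph{saddle-free} if
there is no saddle trajectory. The Stokes curves and $P$ form the \emph{Stokes
graph} $G_\theta$. We use the following classical facts (\cite{St},
\cite[Section 3]{BS}).
\begin{itemize}
\item Three Stokes curves leave each zero. They bound three \emph{corners},
each of angle $\pi$ in $w$. In a saddle-free direction they all end at poles.
\item If all Stokes curves end in $P$, each face of $G_\theta$ is a
\emph{strip}, a \emph{half plane}, or a \emph{ring domain}.
\item A strip or half plane is given by $0<\Im(e^{i\theta}w)<c$, with
$c<\infty$ or $c=\infty$. The inverse map $z(w)$ extends continuously to the
boundary lines, each of which contains a zero. It also extends to the two ends
of a strip and to the point at infinity of a half plane, which go to poles.
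\item A ring domain consists of closed trajectories. Each of its boundary
components is a double pole or is made of saddle trajectories. A double pole
is the center of a ring domain exactly when the residue of
$e^{i\theta}\lambda$ there is purely imaginary.
\end{itemize}

\begin{defn}
An \emph{end} is a closed sector $K$ in the $w$-plane, of opening at most
$\pi/2$, with a holomorphic branch $z\colon K\to\Sigma\setminus P$ of the
inverse of $w$, such that $z(w)$ tends to a pole and
\begin{equation}\label{eq:decay}
\sum_n|\rho_n(w)|=O(|w|^{-1-\kappa})\qquad(w\to\infty\text{ in }K)
\end{equation}
for some $\kappa>0$.
\end{defn}

\begin{lem}\label{lem:end}
If a half trajectory tends to a pole, then some tail of it bisects an end.
\end{lem}

\begin{proof}
Rotate $w$ so that the half trajectory points in the positive real direction.
Let $t$ be a coordinate on $\hat\Sigma$ at the pole, and let $k+1$ be the pole
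order of $\lambda$. By Lemma \ref{lem:local}, $\rho_n=O(t^{k+1})$.

If $k=0$, choose $t$ so that $t=e^{w/c}$ for a constant $c$. This tends to $0$
along the half trajectory, so it decays exponentially in a sector around it.

If $k\ge1$, then $dw=(1+O(t))\,d\tilde w$ with $\tilde w=ct^{-k}$. Choose $R$
such that $|d\tilde w/dw-1|\le1/10$ for $|\tilde w|\ge R$. Far along the half
trajectory there is a point $w_1$ where $\Re\tilde w>R$. On each ray from
$w_1$ with $|\arg(w-w_1)|\le\pi/4$, the function $\Re\tilde w$ grows at rate
at least $1/2$. Thus $\tilde w(w)$ continues to the whole sector with
$|\tilde w|\ge|w-w_1|/2$, and \eqref{eq:decay} holds with $\kappa=1/k$.
\end{proof}

\subsection{Stokes triangulations}

Let $\theta$ be saddle-free. Each strip then has two corners and each half
plane has one. Choosing one trajectory in every face gives the \emph{Stokes
triangulation} $T$. It has one triangle around each zero, whose sides lie in
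the faces containing the three corners of that zero. The sides in the strips
are the \emph{arcs}, labeled $1,\dots,N$. The sides in the half planes are the
\emph{boundary segments}.

Let $\alpha_i\in\Gamma^\vee$ be the class of the arc $i$. A boundary segment
contracts to a pole, so its class is $0$. Join the two zeros of the $i$th
strip by a segment across it, and let $\xi_i\in\Gamma$ be the full preimage of
this segment, oriented so that $\Im(e^{i\theta}w)$ decreases. Going clockwise
around all triangles, let $c_{ij}$ be the number of times the side $j$ follows
the side $i$, minus the number of times $i$ follows $j$.

\begin{lem}\label{lem:homology}
(a). The $\alpha_i$ form a basis of $\Gamma^\vee$, the $\xi_i$ form a basis of
$\Gamma$, and $\langle\xi_i,\alpha_j\rangle=\delta_{ij}$.

(b). In $\Gamma^\vee$ we have $\xi_k=\sum_jc_{jk}\alpha_j$.
\end{lem}

\begin{proof}
(a). The lifted Stokes graph is a cell decomposition of $\hat\Sigma$ in which
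every edge joins a zero to a pole. So every path is a sum of two-edge paths
from a pole through a zero to a pole. Each of these is a sum of two-edge paths
whose edges are consecutive at the zero. The latter are boundary lines of
faces, so the $\alpha_i$ generate $\Gamma^\vee$. The intersection numbers are
visible in each strip, and the rest follows from them.

(b). We compute in $H_1(\hat\Sigma,\hat P)$ modulo invariant classes, a group
that contains $\Gamma^\vee$. Draw the strip $k$ horizontally, with upper zero
$a$, lower zero $b$, and the segment $s$ from $a$ to $b$. Let $a_-,a_+,a_0$ be
the classes of the left, right, and third Stokes curves at $a$, and similarly
at $b$. Then $s=b_--a_-=a_+-b_+$, so
\[
\xi_k=2s=(a_++a_0)-(a_-+a_0)+(b_-+b_0)-(b_++b_0).
\]
The four brackets are the classes of the other sides of the triangles around
$a$ and $b$. The first and third precede $k$ in clockwise order, and the
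second and fourth follow it.
\end{proof}

\section{Voros symbols and Wronskians}\label{sec:wronskian}

In this section we compute the Borel sums of the Voros symbols and derive
their jumps. For two solutions of \eqref{eq:u}, the Wronskian
\[
[u,v]=\frac{u'v-uv'}{2\eta}
\]
is independent of $w$.

\subsection{Jost solutions and Borel sums}

We call an end a \emph{left end} if $\Re w\to-\infty$ along all its rays, and
a \emph{right end} if $\Re w\to+\infty$. The next lemma is classical.

\begin{lem}\label{lem:Jost}
Let $\eta>0$. On a left end $K$ there is a solution $u=e^{\eta w}\chi$ with
$\chi\to1$ and $\chi'\to0$ as $w\to\infty$ in $K$. It is the only solution with
this behavior along any one ray in $K$. The same holds on a right end, with
$v=e^{-\eta w}\chi$.
\end{lem}

\begin{proof}
The equation for $\chi$ is $\chi''+2\eta\chi'=2\eta\rho\chi$. Consider
\begin{equation}\label{eq:Volterra}
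\chi(w)=1+\int_0^\infty(1-e^{-2\eta t})\,(\rho\chi)(w-t)\,dt,
\end{equation}
where $w-t$ runs along the ray parallel to the bisector of $K$. Let $M(w)$ be
the integral of $|\rho|$ on this ray. It tends to $0$ by \eqref{eq:decay}.
Since $\Re t\ge0$, the $j$th term of the iteration is bounded by
$(2M(w))^j/j!$. So \eqref{eq:Volterra} has a holomorphic solution with
$\chi\to1$. Differentiation gives
\begin{equation}\label{eq:derivative}
\chi'(w)=2\eta\int_0^\infty e^{-2\eta t}(\rho\chi)(w-t)\,dt,
\end{equation}
which implies both $\chi'\to0$ and the differential equation. Two solutions
with the stated behavior on a ray have Wronskian $O(e^{2\eta w})$ there. Hence
they are proportional, and so equal. For a right end replace $w$ by $-w$.
\end{proof}

We call these the \emph{Jost solutions} of the ends, and write
$u\sim e^{\eta w}$ and $v\sim e^{-\eta w}$.

\begin{thm}\label{thm:wronskian}
Let $\alpha$ be a trajectory in the direction $\theta$ that runs from a pole to
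a pole. Let $u$ and $v$ be the Jost solutions of a left and a right end
containing its tails, continued along $\alpha$. Then $e^{W_\alpha}$ is Borel
summable in the direction $\theta$, and
\[
\cS_\theta[e^{W_\alpha}]=[u,v].
\]
\end{thm}

The proof is given in Appendix \ref{app:proof}. Together with Lemma
\ref{lem:homology}(a), the theorem yields the following.

\begin{cor}
In a saddle-free direction all Voros symbols are Borel summable.
\end{cor}

\subsection{Saddle reduction}

Until the end of Section \ref{sec:main} we work in the situation of
\cite[Section 7]{IN}.

\begin{ass}\label{ass:saddle}
The graph $G_0$ has exactly one saddle trajectory $\ell$, and its other Stokes
curves end at poles. Either $\ell$ is \emph{regular}, that is, it joins two
distinct zeros, or it is \emph{degenerate}, that is, it is a loop bounding a
ring domain with center a double pole $p$.
\end{ass}

\begin{rem}
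The condition on the other Stokes curves excludes no flip or pop. A Stokes
curve not ending in $P$ is dense in a domain that contains no pole and is
bounded by saddle trajectories \cite[Section 3.4]{BS}. With one saddle
trajectory this requires that $\ell$ be a loop and $p$ the only pole. A
triangulation with only one vertex has no self-folded triangle, so it has no
pop.
\end{rem}

Choose $w$ so that $\ell$ is the interval $(0,L)$. The \emph{saddle class}
$\gamma_0\in\Gamma$ is the full preimage of $\ell$, oriented so that
$Z_{\gamma_0}=-2L$. Slit the $w$-plane along $(-\infty,0]$ and $[L,\infty)$,
and continue $z(w)$ from $(0,L)$ along the four banks of the slits. We obtain
two left ends $K_\pm$ and two right ends $K'_\pm$ as follows, where $+$ means
upper and $-$ means lower (Figure \ref{fig:slit}).
\begin{itemize}
\item If $\ell$ is regular, the four banks are the other Stokes curves at its
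two zeros, and Lemma \ref{lem:end} provides the ends.
\item If $\ell$ is degenerate, we arrange that the ring domain lies above it.
Both lower banks are then the third Stokes curve at the zero, and Lemma
\ref{lem:end} provides $K_-$ and $K'_-$. On the upper half plane $z(w)$ has
period $L$, and $e^{2\pi iw/L}$ is a coordinate at $p$. We let $K_+$ and
$K'_+$ be any sectors in this half plane whose directions form closed
subintervals of $(\pi/2,\pi)$ and $(0,\pi/2)$. By Lemma \ref{lem:Jost}, their
Jost solutions do not depend on the choice.
\end{itemize}
In both cases, for small $c>0$, the map $z(w)$ is holomorphic and avoids $P$
on the simply connected domain
\[
\Omega=\{\,|\Im w|<c\,(1+|\Re w|)\,\}\setminus\bigl((-\infty,0]\cup[L,\infty)\bigr).
\]
In the degenerate case we add the upper half plane to $\Omega$.

\begin{figure}[ht]
\begin{tikzpicture}
\draw[double,double distance=2pt] (-5,0)--(-1.2,0);
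\draw[double,double distance=2pt] (1.2,0)--(5,0);
\draw[very thick] (-1.2,0)--(1.2,0);
\node at (-1.2,0) {$\times$}; \node at (1.2,0) {$\times$};
\node at (-1.2,-0.6) {$0$}; \node at (1.2,-0.6) {$L$};
\draw[->] (-5,1.4)--(5,1.4) node[midway,above] {$\alpha_{++}$};
\draw[->] (-5,-1.4)--(5,-1.4) node[midway,below] {$\alpha_{--}$};
\draw[->,dashed] (-5,1)--(5,-1);
\draw[->,dashed] (-5,-1)--(5,1);
\node at (-2.6,0.85) {$\alpha_{+-}$}; \node at (2.6,0.85) {$\alpha_{-+}$};
\node at (-5.6,0.8) {$K_+$}; \node at (-5.6,-0.8) {$K_-$};
\node at (5.6,0.8) {$K'_+$}; \node at (5.6,-0.8) {$K'_-$};
\end{tikzpicture}
\caption{The slit plane around the saddle trajectory.}\label{fig:slit}
\end{figure}

For signs $s,t$, let $\alpha_{st}\in\Gamma^\vee$ be the class of a path in
$\Omega$ from $K_s$ to $K'_t$. Then
\begin{equation}\label{eq:diagonals}
\alpha_{+-}+\alpha_{-+}=\alpha_{++}+\alpha_{--}.
\end{equation}
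The paths $\alpha_{++}$ and $\alpha_{--}$ are trajectories in the direction
$0$, except that $\alpha_{++}=0$ if $\ell$ is degenerate. If $\ell$ is regular,
let $\alpha_{\lft}$ and $\alpha_{\rgt}$ be trajectories in the faces of $G_0$
containing the corners opposite to $\ell$ at $0$ and at $L$.

\begin{lem}\label{lem:reduction}
There is $r>0$ such that the following holds for $0<\delta\le r$ and $\ve=\pm$.

(a). The direction $\ve\delta$ is saddle-free. Its faces are one for each strip
or half plane of $G_0$, containing a tilted trajectory of that face, and one
new strip. The new strip has arc $\alpha_{\ve,-\ve}$ and dual cycle
$\ve\gamma_0$.

(b). The triangles around the zeros not on $\ell$ do not depend on $\ve$. If
$\ell$ is regular, the triangles around $0$ and $L$ have the sides
\[
(\alpha_{\ve,-\ve},\ \alpha_{-\ve,-\ve},\ \alpha_{\lft})\quad\text{and}\quad
(\alpha_{\ve,-\ve},\ \alpha_{\ve\ve},\ \alpha_{\rgt}),
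\]
listed clockwise when $\ve=+$. If $\ell$ is degenerate, the triangle around
its zero has the sides $\alpha_{\ve,-\ve}$ (twice) and $\alpha_{--}$.
\end{lem}

\begin{proof}
Rotate the Stokes curves about their zeros by $-\ve\delta$ in $w$. By Lemma
\ref{lem:end}, those ending at poles stay in their ends. The two germs of
$\ell$ become rays in $\Omega$ from $0$ and from $L$. So there is no saddle
trajectory.

Enlarge a strip or half plane of $G_0$ by thin sectors around its boundary
curves. The lines of the new direction that pass each of its boundary zeros
on the same side as before sweep out a face of $G_{\ve\delta}$. The lines
through $(0,L)$ sweep out one more strip, across which $\ell$ joins the zeros.
For $\ve=+$ this strip takes the upper corner at $0$ and the lower corner at
$L$. For $\ve=-$ it takes the lower corner at $0$ and the upper corner at $L$.
If $\ell$ is degenerate, the two upper corners are both the single corner of
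the ring domain. Every other corner stays with its face. All corners are now
accounted for, so there are no further faces, and the triangles are as stated.
\end{proof}

Applying Lemma \ref{lem:homology}(b) to the new strip, we have in $\Gamma^\vee$
\begin{equation}\label{eq:gamma0}
\gamma_0=
\begin{cases}
\alpha_{\lft}+\alpha_{\rgt}-\alpha_{++}-\alpha_{--}&\text{if $\ell$ is regular},\\
0&\text{if $\ell$ is degenerate}.
\end{cases}
\end{equation}

\subsection{Jump formulas}\label{subsec:jump}

Let $u_\pm$ and $v_\pm$ be the Jost solutions of $K_\pm$ and $K'_\pm$,
continued to $\Omega$, and put $X_{st}=[u_s,v_t]$.

A slightly tilted trajectory between poles keeps its tails in the same ends.
So Theorem \ref{thm:wronskian} shows two things when $r$ is small. First, for
a trajectory $\alpha$ in a strip or half plane of $G_0$, the sum
$\cS_\theta[e^{W_\alpha}]$ is the same for all $|\theta|\le r$. Second,
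$\cS_{\ve\delta}[e^{W_{\alpha_{\ve,-\ve}}}]=X_{\ve,-\ve}$ for $0<\delta\le r$.
These paths generate $\Gamma^\vee$. Hence the sum $\cS_{\ve\delta}$ of any
Voros symbol is independent of $\delta\in(0,r]$, and we denote it by
$\cS_\ve$. By \eqref{eq:gamma0} we may put
\[
Y=\cS_+[e^{V_{\gamma_0}}]=\cS_-[e^{V_{\gamma_0}}],
\]
and $Y=e^{-2\eta L}$ if $\ell$ is degenerate.

\begin{thm}[{cf.\ \cite{DDP,AIT} and \cite[Theorems 3.4 and 3.7]{IN}}]
\label{thm:jump}
For every path $\beta$,
\[
\cS_-[e^{W_\beta}]=\cS_+[e^{W_\beta}]\,J^{-\langle\gamma_0,\beta\rangle},
\qquad
J=\begin{cases}1+Y&\text{if $\ell$ is regular},\\
(1-Y)^{-1}&\text{if $\ell$ is degenerate}.\end{cases}
\]
The same formula holds for the symbol $e^{V_\gamma}$ of every cycle $\gamma$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:key}
X_{+-}X_{-+}=J\,X_{++}X_{--}.
\end{equation}
The solutions on $\Omega$ form a two-dimensional space, so we have the
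Pl\"ucker relation
\begin{equation}\label{eq:Plucker}
X_{+-}X_{-+}=X_{++}X_{--}-[u_+,u_-]\,[v_+,v_-].
\end{equation}
Continue $u_-$ counterclockwise around $0$, starting from $\ell$, where
$\arg w=0$. The rays $\arg w=-\pi$ and $\arg w=2\pi$ are the same Stokes curve,
and $u_-\sim e^{-\eta|w|}$ on the first. By Lemma \ref{lem:local}(b),
\begin{equation}\label{eq:turn}
u_-\sim i\,e^{-\eta w}\qquad\text{on }\arg w=2\pi .
\end{equation}

\emph{Regular case.} The corner $\pi<\arg w<2\pi$ belongs to the face of
$\alpha_{\lft}$. By \eqref{eq:turn}, the Jost solutions of this trajectory are
$u_+$ and $-iu_-$. In the same way, $v_+\sim e^{-\eta L}e^{-\eta|w-L|}$ on
$\arg(w-L)=0$ gives $v_+\sim ie^{-2\eta L}e^{\eta w}$ on $\arg(w-L)=3\pi$. The
corner $2\pi<\arg(w-L)<3\pi$ belongs to the face of $\alpha_{\rgt}$, whose Jost
solutions are therefore $-ie^{2\eta L}v_+$ and $v_-$. Let $X_{\lft}$ and
$X_{\rgt}$ be the Borel sums of the symbols of these two trajectories. Theorem
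\ref{thm:wronskian} gives
\[
[u_+,u_-]=iX_{\lft},\qquad [v_+,v_-]=ie^{-2\eta L}X_{\rgt}.
\]
So \eqref{eq:Plucker} becomes \eqref{eq:Ptolemy}. By \eqref{eq:gamma0} we have
$Y=e^{-2\eta L}X_{\lft}X_{\rgt}/(X_{++}X_{--})$, and \eqref{eq:key} follows.

\emph{Degenerate case.} On the upper half plane the equation has period $L$.
The uniqueness in Lemma \ref{lem:Jost} gives there
\begin{equation}\label{eq:shift}
u_+(w)=e^{-\eta L}u_+(w+L),\quad v_+(w)=e^{\eta L}v_+(w+L),\quad
u_-(w)=ie^{\eta L}v_-(w+L).
\end{equation}
For the last identity, continue both sides around $0$ to $\arg w=2\pi$. The
point $w+L$ crosses $\ell$ and reaches the lower right bank, so the right side
behaves as in \eqref{eq:turn}.

The first two identities say that $e^{-\eta w}u_+$ and $e^{\eta w}v_+$ are
periodic. Their limits in $K_+$ and $K'_+$, and those of their derivatives,
therefore hold uniformly as $\Im w\to+\infty$. Hence $X_{++}=1$, which is also
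the symbol of $\alpha_{++}=0$. Since translation preserves Wronskians,
\eqref{eq:shift} also gives
\[
[u_+,u_-]=iX_{+-},\qquad [v_+,v_-]=ie^{-2\eta L}X_{-+}.
\]
So \eqref{eq:Plucker} becomes $(1-e^{-2\eta L})X_{+-}X_{-+}=X_{++}X_{--}$,
which is \eqref{eq:key}.

Both sides of the asserted formula are multiplicative in $\beta$, so it
suffices to check it on the arcs of $G_{+\delta}$. The old arcs do not jump and
do not meet $\gamma_0$. The new arc $\beta=\alpha_{+-}$ has
$\langle\gamma_0,\beta\rangle=1$ and $\cS_+[e^{W_\beta}]=X_{+-}$, while
\eqref{eq:diagonals} gives $\cS_-[e^{W_\beta}]=X_{++}X_{--}/X_{-+}$. So the
formula for it is \eqref{eq:key}. For a cycle, multiply by $e^{\eta Z_\gamma}$.
\end{proof}

\section{Mutation of simple paths and simple cycles}\label{sec:basis}

In this section we pass to the bases used in cluster algebra theory. No
analysis is involved. The cluster algebras in \cite{IN} are set up under
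Assumption 5.1 there, of which we need only the following part.

\begin{ass}\label{ass:surface}
The triangulated surface is neither a once-punctured monogon nor a sphere with
three punctures.
\end{ass}

Let $T$ be the Stokes triangulation in a saddle-free direction. A triangle is
\emph{self-folded} if two of its sides are the same arc $i$, which is called
\emph{inner}. Its third side is an arc, denoted by $\bar\imath$, and it belongs
to no other self-folded triangle. Otherwise the surface would consist of one or
two self-folded triangles, and these are the excluded cases. For all other arcs
put $\bar\imath=i$. The contributions of a self-folded triangle to $c_{ij}$
cancel, so $c_{ij}=0$ if $i$ or $j$ is inner.

\begin{defn}
The \emph{adjacency matrix} $B$ of $T$ is given by
$b_{ij}=c_{\bar\imath\bar\jmath}$. The \emph{simple paths} and \emph{simple
cycles} are $\beta_i=\alpha_i$ and $\gamma_i=\xi_i$, except that for each inner
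arc $i$ we set
\[
\beta_{\bar\imath}=\alpha_{\bar\imath}-\alpha_i,\qquad
\gamma_i=\xi_i+\xi_{\bar\imath}.
\]
\end{defn}

These are the classes drawn in \cite[Section 6.4]{IN}. If $j$ is not inner,
then $\alpha_j=\sum_{\bar\imath=j}\beta_i$. If $i$ is inner, then $\xi_i=0$ in
$\Gamma^\vee$. Thus Lemma \ref{lem:homology} gives
\begin{equation}\label{eq:dual}
\langle\gamma_i,\beta_j\rangle=\delta_{ij},\qquad
\gamma_i=\sum_jb_{ji}\beta_j\ \text{ in }\Gamma^\vee,\qquad
\langle\gamma_i,\gamma_j\rangle=b_{ij}.
\end{equation}

Now fix a sign $\ve$, and let $G=G_{\ve\delta}$ and $G'=G_{-\ve\delta}$. From
here on, a prime on a label, class, or variable refers to $G'$. If $\ell$ is
regular, the old arcs keep their labels and both new arcs get the label $k$;
then $G'$ is the \emph{signed flip} $\mu_k^{(\ve)}(G)$. If $\ell$ is
degenerate, let $i_p$ and $j_p$ label the new arc and the arc $\alpha_{--}$ in
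$G$, and exchange these two labels in $G'$; then $G'$ is the \emph{signed pop}
$\kappa_p^{(\ve)}(G)$. We write $[a]_+=\max(a,0)$.

\begin{prop}\label{prop:basis}
(a). For the signed flip we have $\gamma_k=\ve\gamma_0$ and, for $i\ne k$,
\begin{alignat}{2}
\beta'_k&=-\beta_k+\sum_j[-\ve b_{jk}]_+\beta_j,&\qquad
\beta'_i&=\beta_i,\label{eq:betamut}\\
\gamma'_k&=-\gamma_k,&
\gamma'_i&=\gamma_i+[\ve b_{ki}]_+\gamma_k.\label{eq:gammamut}
\end{alignat}

(b). For the signed pop we have $\gamma_{i_p}-\gamma_{j_p}=\ve\gamma_0$, and
$\beta'_i=\beta_i$ and $\gamma'_i=\gamma_i$ for all $i$.
\end{prop}

\begin{proof}
In both parts the formulas for $\gamma'_i$ follow by duality from those for
$\beta'_i$.

(a). The arc $k$ lies in two different triangles, so it is inner in neither $T$
nor $T'$. Hence $\gamma_k=\xi_k=\ve\gamma_0$. A self-folded triangle with third
side $i\ne k$ is common to $T$ and $T'$, so $\beta'_i=\beta_i$.

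Put $A_1=\alpha_{++}+\alpha_{--}$ and $A_2=\alpha_{\lft}+\alpha_{\rgt}$, and let
$A_0$ be the sum of the arcs that occur in both. There are four ways to pair a
side from $A_1$ with a side from $A_2$. By Lemma \ref{lem:reduction}(b), they
correspond to the four triangles adjacent to $k$, two in $T$ and two in $T'$.
An arc has only two corners. Thus $A_0$ is the sum of the inner arcs with
$\bar\imath=k$ in $T$ and of those in $T'$. By \eqref{eq:diagonals},
\[
\beta_k+\beta'_k=\alpha_k+\alpha'_k-A_0=A_1-A_0 .
\]
The sums $A_1-A_0$ and $A_2-A_0$ have no arc in common and contain no inner arc
of $T$. So they are nonnegative combinations of disjoint sets of simple paths.
By \eqref{eq:gamma0} and \eqref{eq:dual}, their difference is
$-\gamma_0=\sum_j(-\ve b_{jk})\beta_j$. Hence
$A_1-A_0=\sum_j[-\ve b_{jk}]_+\beta_j$.

(b). We have $\gamma_{i_p}-\gamma_{j_p}=\xi_{i_p}=\ve\gamma_0$. Since
$\alpha_{++}=0$, \eqref{eq:diagonals} says that the inner arcs at $p$ in $T$ and
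$T'$ add up to $\alpha_{--}$. Therefore
$\beta_{i_p}=\alpha_{\ve,-\ve}=\beta'_{i_p}$ and
$\beta_{j_p}=\alpha_{-\ve,\ve}=\beta'_{j_p}$. Nothing else changes.
\end{proof}

\section{Mutation of Voros symbols}\label{sec:main}

We now combine Theorem \ref{thm:jump} with Proposition \ref{prop:basis}. For a
double pole $q$, let $q_\oplus\in\hat\Sigma$ be the preimage at which the
oriented trajectories of $G$ end. It is the one with
$\Re(e^{i\ve\delta}\Res_{q_\oplus}\lambda)<0$. Put
\begin{equation}\label{eq:variables}
x_i=\cS_\ve[e^{W_{\beta_i}}],\quad
\hat y_i=\cS_\ve[e^{V_{\gamma_i}}],\quad
y_i=e^{\eta Z_{\gamma_i}},\quad
\tilde y_q=\exp\bigl(4\pi\sqrt{-1}\,\eta\Res_{q_\oplus}\lambda\bigr).
\end{equation}
Define the primed variables in the same way from $G'$ and $-\ve$.

In \cite{IN} these variables appear as limits, as $\delta\to+0$, of Borel sums
in the direction $0$ for the potentials $e^{2i\theta}Q(z,e^{i\theta}\eta)$ with
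$\theta=\pm\ve\delta$. The equation for this potential is \eqref{eq:Sch} with
$e^{i\theta}\eta$ in place of $\eta$. So the sum in question for a path $\beta$
is $\cS_{\pm\ve}[e^{W_\beta}](e^{i\theta}\eta)$, and similarly for cycles. Since
$\cS_{\pm\ve}$ does not depend on $\delta$, the limits exist and equal
\eqref{eq:variables}.

\begin{thm}[{Iwaki and Nakanishi \cite[Theorems 7.5, 7.10, and 7.11]{IN}}]
\label{thm:main}
Under Assumptions \ref{ass:potential}, \ref{ass:saddle}, and
\ref{ass:surface}, we have $\hat y_i=y_i\prod_jx_j^{b_{ji}}$, and
$(B,x,y,\tilde y)$ mutates as an extended seed. That is, the following hold for
large real $\eta$.

(a). If $G'=\mu_k^{(\ve)}(G)$, then $\tilde y'_q=\tilde y_q$ for all $q$ and,
for $i,j\ne k$,
\begin{alignat*}{2}
b'_{ik}&=-b_{ik},&\qquad
b'_{ij}&=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+,\\
y'_k&=y_k^{-1},& y'_i&=y_i\,y_k^{[\ve b_{ki}]_+},\\
x'_k&=x_k^{-1}\Bigl(\prod_lx_l^{[-\ve b_{lk}]_+}\Bigr)(1+\hat y_k^{\,\ve}),&
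x'_i&=x_i,\\
\hat y'_k&=\hat y_k^{-1},&
\hat y'_i&=\hat y_i\,\hat y_k^{[\ve b_{ki}]_+}(1+\hat y_k^{\,\ve})^{-b_{ki}}.
\end{alignat*}

(b). If $G'=\kappa_p^{(\ve)}(G)$, then $B'=B$, $y'_i=y_i$, and
$\hat y'_i=\hat y_i$ for all $i$, and
\[
\tilde y'_q=\tilde y_q^{\,1-2\delta_{qp}},\qquad
x'_i=x_i\,(1-\tilde y_p^{\,\ve})^{\delta_{ii_p}-\delta_{ij_p}}.
\]
\end{thm}

\begin{proof}
The formula for $\hat y_i$ follows from \eqref{eq:dual}. Apart from $p$ in the
degenerate case, no double pole $q$ is the center of a ring domain of $G_0$.
So the residue of $\lambda$ at such a $q$ has nonzero real part, the point
$q_\oplus$ is the same for $G$ and $G'$, and $\tilde y'_q=\tilde y_q$. For
either sign $\ve$, Theorem \ref{thm:jump} says that
\begin{equation}\label{eq:signedjump}
\cS_{-\ve}[e^{W_\beta}]=\cS_\ve[e^{W_\beta}]\,J^{-\langle\ve\gamma_0,\beta\rangle},
\end{equation}
and likewise for cycles.

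(a). Here $\ve\gamma_0=\gamma_k$ and $J=1+\hat y_k^{\,\ve}$. Apply
\eqref{eq:signedjump} to the classes \eqref{eq:betamut} and
\eqref{eq:gammamut}. Their pairings with $\gamma_k$ are
$\langle\gamma_k,\beta'_i\rangle=-\delta_{ki}$ and
$\langle\gamma_k,\gamma'_i\rangle=b_{ki}$, which gives the formulas for $x'$
and $\hat y'$. Integrating $\lambda$ over \eqref{eq:gammamut} gives $y'$.
Pairing the classes \eqref{eq:gammamut} with each other gives $b'_{ik}=-b_{ik}$
and $b'_{ij}=b_{ij}+[-\ve b_{ik}]_+b_{kj}+b_{ik}[\ve b_{kj}]_+$. The last
expression is independent of $\ve$, because $[a]_+-[-a]_+=a$.

(b). The residues of $\lambda$ over $p$ are $\pm\sqrt{-1}\,L/2\pi$, and the one
at $p_\oplus$ has the sign $\ve$. Thus $\tilde y_p=e^{-2\ve\eta L}$, so that
$\tilde y'_p=\tilde y_p^{-1}$ and $J^{-1}=1-\tilde y_p^{\,\ve}$. The simple
paths and cycles do not change, and $\ve\gamma_0=\gamma_{i_p}-\gamma_{j_p}$.
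This cycle pairs to $\delta_{ii_p}-\delta_{ij_p}$ with $\beta_i$, and to
$b_{i_pi}-b_{j_pi}=0$ with $\gamma_i$. Now apply \eqref{eq:signedjump}.
\end{proof}

\section{Application: Identities of Stokes automorphisms}\label{sec:identities}

For completeness we include the second result of \cite{IN}. It is purely
algebraic, and the idea of the proof is the one used in \cite{IN} and, for
quantum dilogarithms, in \cite{Ke}.

Fix a saddle-free Stokes graph. Regard its variables $x_i,y_i$ as independent
generators of a field $\mathbb V$ over $\mathbb Q$. Define monomials $x^\beta$
and $y^\gamma$ multiplicatively by $x^{\beta_i}=x_i$ and $y^{\gamma_i}=y_i$, and
put $\hat y^\gamma=y^\gamma x^\gamma$. For $\gamma\in\Gamma$, the \emph{Stokes
automorphism} $\mathfrak S^{(\ve)}_\gamma$ of $\mathbb V$ fixes the $y_i$ and
acts by
\[
x^\beta\mapsto x^\beta(1+\hat y^{\ve\gamma})^{-\langle\gamma,\beta\rangle}.
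\]

Mutate the seed $(B,x,y)$ with principal coefficients \cite{FZ} at
$k_1,\dots,k_M$, and let $(B(t),x(t),y(t))$ be the seed before the $t$th step.
Write $y_i(t)=y^{\gamma_i(t)}$. By the sign-coherence theorem
(\cite[Proposition 5.7]{FZ} and \cite[Theorem 1.7]{DWZ}), the coordinates of
$\gamma(t):=\gamma_{k_t}(t)$ are all nonnegative or all nonpositive. Let
$\ve_t$ be their sign. Then the tropical sum $1\oplus y_{k_t}(t)^{\ve_t}$ is
$1$, so the $t$th step is given by the formulas of Theorem \ref{thm:main}(a)
with $\ve=\ve_t$. The sequence is a \emph{$\nu$-period}, for a permutation
$\nu$, if $x_{\nu(i)}(M+1)=x_i$ and $y_{\nu(i)}(M+1)=y_i$ for all $i$.

\begin{thm}[{\cite[Theorem 8.6]{IN}}]
For a $\nu$-period we have
$\mathfrak S^{(\ve_1)}_{\gamma(1)}\circ\cdots\circ
\mathfrak S^{(\ve_M)}_{\gamma(M)}=\mathrm{id}$.
\end{thm}

\begin{proof}
The $\gamma_i(t)$ evolve by \eqref{eq:gammamut}. So they form a basis, the dual
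basis $\beta_i(t)$ evolves by \eqref{eq:betamut}, and \eqref{eq:dual} holds at
every step. Let $\Phi_t$ be the composition of the first $t-1$ factors. The
$t$th factor multiplies $x^{\beta_{k_t}(t+1)}$ by $1+\hat y^{\ve_t\gamma(t)}$
and fixes the other $x^{\beta_i(t+1)}$. Comparing with the exchange relation,
we get $x_i(t)=\Phi_t(x^{\beta_i(t)})$ by induction. For a $\nu$-period we have
$\gamma_{\nu(i)}(M+1)=\gamma_i$, and hence $\beta_{\nu(i)}(M+1)=\beta_i$.
Therefore $\Phi_{M+1}(x_i)=x_{\nu(i)}(M+1)=x_i$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:wronskian}}\label{app:proof}

Replacing $(w,\eta)$ by $(e^{i\theta}w,e^{-i\theta}\eta)$ preserves the form of
\eqref{eq:u}, the product $\eta w$, and the Wronskian. So we may assume that
$\theta=0$ and that $\alpha$ is the real axis, provided we allow complex $\eta$
with large real part. By Lemma \ref{lem:end} and compactness, the $\rho_n$ are
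holomorphic on a strip $U=\{|\Im w|<c\}$, and there
\[
\sum_n|\rho_n(w)|\le C\,h(\Re w),\qquad h(s)=(1+|s|)^{-1-\kappa}.
\]
Put $H(s)=\int_{-\infty}^sh$. This function is bounded and $1$-Lipschitz.

\emph{Step 1. The integral equation in the Borel plane.}
We solve \eqref{eq:Volterra} in the form
\begin{equation}\label{eq:Laplace}
\chi(w,\eta)=\eta\int_0^\infty e^{-\eta\zeta}f(w,\zeta)\,d\zeta .
\end{equation}
Under \eqref{eq:Laplace}, multiplication by $\eta^{-1}$ corresponds to
$If=\int_0^\zeta f(w,s)\,ds$, so multiplication by $\rho$ corresponds to
$R=\sum_n\rho_nI^n$. Thus \eqref{eq:Volterra} is the Laplace transform of
\begin{equation}\label{eq:Borel}
f(w,\zeta)=1+\int_0^\infty(Rf)(w-t,\zeta)\,dt
-\int_0^{\zeta/2}(Rf)(w-t,\zeta-2t)\,dt .
\end{equation}
We consider this equation on
$D=\{(w,\zeta)\mid w\in U,\ w-\zeta/2\in U\}$. All paths of integration are
straight, and they stay in $D$ because $U$ is a horizontal strip.

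Let $\mu=\max(1,4C)$ and $E(w,\zeta)=e^{\mu(H(\Re w)+|\zeta|)}$. We work in the
Banach space of holomorphic functions on $D$ with finite norm
$\|f\|=\sup|f|/E$. Suppose $\|f\|\le1$. Since $\|I\|\le1/\mu\le1$, we have
\begin{equation}\label{eq:Rbound}
|Rf|\le C\,h(\Re w)\,E .
\end{equation}
The first integral in \eqref{eq:Borel} is at most $CE/\mu$ in modulus, because
$he^{\mu H}$ is the derivative of $e^{\mu H}/\mu$. In the second integral we
have $|\zeta-2t|=|\zeta|-2|t|$ and $H(\Re(w-t))\le H(\Re w)+|t|$. So its
integrand is at most $CE(w,\zeta)e^{-\mu|t|}$, and this integral is also at most
$CE/\mu$. As $2C/\mu\le1/2$, the right side of \eqref{eq:Borel} is a
contraction. Let $f$ be its fixed point. It is $O(e^{\mu|\zeta|})$, uniformly
in $w$.

\emph{Step 2. The limits at the two poles.}
Let $w\to\pm\infty$ along the real axis. By \eqref{eq:Rbound}, the second
integral in \eqref{eq:Borel} tends to $0$. Hence, locally uniformly on
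$|\Im\zeta|<2c$,
\begin{equation}\label{eq:limits}
f(-\infty,\zeta)=1,\qquad
f(+\infty,\zeta)=f_\infty(\zeta):=1+\int_{\mathbb R}(Rf)(t,\zeta)\,dt .
\end{equation}
The function $f_\infty$ is holomorphic and $O(e^{\mu|\zeta|})$ on this strip.

For $\Re\eta>\mu$, the function \eqref{eq:Laplace} is a bounded solution of
\eqref{eq:Volterra}. By dominated convergence, $\chi(-\infty)=1$ and
$\chi(+\infty)=\eta\int_0^\infty e^{-\eta\zeta}f_\infty\,d\zeta$. By
\eqref{eq:derivative}, $\chi'(\pm\infty)=0$. In particular, $u=e^{\eta w}\chi$
is the left Jost solution. Evaluating the Wronskian at $w=+\infty$, where
$v\sim e^{-\eta w}$, we obtain
\begin{equation}\label{eq:value}
[u,v]=\chi(+\infty)=\eta\int_0^\infty e^{-\eta\zeta}f_\infty(\zeta)\,d\zeta .
\end{equation}

\emph{Step 3. The formal series.}
Write $f=\sum_n\chi_n(w)\zeta^n/n!$ near $\zeta=0$. By Watson's lemma,
$\sum_n\chi_n\eta^{-n}$ is the asymptotic expansion of $\chi$, locally
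uniformly in $w\in U$. It is therefore a formal solution of
$\chi''+2\eta\chi'=2\eta\rho\chi$, and by \eqref{eq:limits} it tends termwise
to $1$ at $-\infty$. The series $\exp\int_{-\infty}^w\sigma\,dw$ has the same
two properties. The two series coincide, since the first nonzero coefficient
$\Delta$ of their difference would satisfy $\Delta'=\rho_0\Delta$ and
$\Delta(-\infty)=0$ with $\rho_0$ integrable.

Letting $w\to+\infty$ and using \eqref{eq:Wsigma}, we get
$e^{W_\alpha}=\sum_nf_\infty^{(n)}(0)\,\eta^{-n}$. So the Borel transform of
$e^{W_\alpha}$ is $df_\infty/d\zeta$, which grows at most exponentially on
$|\Im\zeta|<c$ by Cauchy's estimate. Thus $e^{W_\alpha}$ is Borel summable, and
integration by parts identifies its sum with \eqref{eq:value}. \qed

\end{document}
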